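# Recognising h-perfect fork-free graphs is polynomial, and recognising t-perfect graphs is coNP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Bruhn and Schaudt proved that t-perfection of claw-free graphs can be decided in polynomial time. We extend this from t-perfection to h-perfection, and from claw-free to fork-free graphs. We also characterise claw-free h-perfect graphs by forbidden induced subgraphs and show that they have the integer round-up property. Finally, we prove that deciding t-perfection is coNP-complete, even for graphs of maximum degree three.

## 1. Introduction

Let STAB(G) be the convex hull of the incidence vectors of the stable sets of a graph G. Let HSTAB(G) be the set of vectors ξ ≥ 0 such that ξ(K) ≤ 1 for every clique K and ξ(C) ≤ (|C|−1)/2 for every odd hole C. An *odd hole* is an induced odd cycle of length at least 5.

The graph G is *h-perfect* if STAB(G) = HSTAB(G). It is *t-perfect* if STAB(G) is described by 0 ≤ ξ ≤ 1 and the edge and odd-cycle inequalities. A graph is t-perfect exactly when it is h-perfect and K₄-free, so any test for h-perfection gives a test for t-perfection.

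The *claw* is K₁,₃, and the *fork* is the claw with one edge subdivided once. "H-free" refers to induced subgraphs. Every claw-free graph is fork-free.

### Previous results

Polynomial-time recognition was known for:

- t-perfection of claw-free graphs, by Bruhn and Schaudt [6], using the characterisation of Bruhn and Stein [7];
- t-perfection of P₅-free graphs, by Bruhn and Fuchs [5];
- t-perfection of fork-free graphs, by Cao and Wang [9];
- h-perfection of line graphs, by Benchetrit and Sebő [2].

Benchetrit and Sebő [2] left open whether h-perfection of claw-free graphs can be tested efficiently. Benchetrit [1] proved the integer round-up property for h-perfect line graphs and for t-perfect claw-free graphs, and left it open for h-perfect claw-free graphs.

For general graphs, t-perfection is in coNP [15, Chapter 9]. To my knowledge its complexity has remained open; see [2, 4].

### New results

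**Theorem A.** *It can be decided in polynomial time whether a fork-free graph is h-perfect.*

This contains the recognition theorems for claw-free, fork-free and line graphs listed above. Its claw-free case answers the question of Benchetrit and Sebő, and rests on the next theorem.

A *long odd antihole* is the complement of an odd hole of length at least 7. We write W₅ for the 5-wheel and C²ₙ for the square of the n-cycle. A *strict skewed theta* is a multigraph on more than three vertices that consists of three internally disjoint paths between two vertices, two of odd length and one of even length.

**Theorem B.** *Let G be claw-free, and let Z be the set of vertices that lie on odd holes. The following are equivalent.*

1. *G is h-perfect.*
2. *No induced subgraph of G is a long odd antihole, W₅, C²₁₀, or the line graph of a strict skewed theta.*
3. *G has no long odd antihole, no vertex is adjacent to four consecutive vertices of an odd hole, and G[Z] is an h-perfect line graph.*

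For non-negative integer weights w, let $G^w$ be obtained by replacing each vertex v by a clique of w(v) copies. The next result answers Benchetrit's question.

**Corollary C.** *Every claw-free h-perfect graph G has the integer round-up property: $\chi(G^w)=\lceil\chi_f(G^w)\rceil$ for all w, where $\chi_f$ is the fractional chromatic number.*

We also settle the general recognition problem.

**Theorem D.** *Deciding t-perfection is coNP-complete, even for graphs of maximum degree 3 and girth at least 6 that become bipartite on deleting two vertices. The same holds for h-perfection on this class.*

So, unless P = NP, the claw in the theorem of Bruhn and Schaudt cannot be replaced by K₁,₄. More generally, a connected graph on at most five vertices contains a cycle, is K₁,₄, or is an induced subgraph of the fork or of P₅. Together with [5, 9], Theorem D therefore gives a dichotomy.

**Corollary E.** *Let H be connected with at most five vertices. Deciding t-perfection of H-free graphs is in P if H is an induced subgraph of the fork or of P₅, and is coNP-complete otherwise.*

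## 2. Preliminaries

Both t-perfection and h-perfection are inherited by induced subgraphs, and can be checked component by component. We use the following known results.

- **(K1)** If G is perfect, STAB(G) is described by the non-negativity and clique inequalities [12]. A graph is perfect if and only if it has no odd hole and no long odd antihole [10].
- **(K2)** For fixed ℓ, an odd hole of length at least ℓ can be detected in polynomial time [11]. Hence we can test for perfection and for long odd antiholes.
- **(K3)** In a claw-free graph, one can decide in polynomial time whether two given vertices are joined by an induced path of given parity [16].
- **(K4)** The line graph of a multigraph R is h-perfect if and only if R has no strict skewed theta as a subgraph ([8]; see [2]). One can decide in polynomial time whether a graph is an h-perfect line graph [2, 19]. Such graphs have the integer round-up property [1].
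- **(K5)** If N(v) is stable, contracting N[v] to one vertex (a *t-contraction*) preserves t-perfection [14]. If G−v is bipartite for some v, then G is t-perfect [13].

We write (z; a,b,c) for a claw with centre z. We write (z; a,b,c | d) for the fork in which d is adjacent only to c.

Call a graph *clean* if no vertex is adjacent to both ends of two different edges of an odd hole.

**Lemma 1.** *An h-perfect graph is clean, and has no induced long odd antihole or C²₁₀.*

*Proof.* In an antihole on 2k+1 ≥ 7 vertices, the all-1/k vector is in HSTAB and has sum greater than the stability number 2. In C²₁₀, the all-1/3 vector is in HSTAB and has sum greater than the stability number 3.

Suppose v is adjacent to both ends of two edges of an odd hole C. The graph C+v is K₄-free, so it suffices to show that it is not t-perfect. While v has a non-neighbour on the cycle, t-contract at that non-neighbour. This shortens the cycle by two and preserves the two edges. If the cycle becomes a triangle, these edges cover its vertices. So the process ends with a wheel whose rim C′ has length 2k+1 ≥ 3.

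In this wheel the all-1/3 vector satisfies the edge and odd-cycle inequalities. It violates the inequality ξ(C′) + kξ(v) ≤ k, which is valid for STAB. Now apply (K5). ∎

A *hat* on an edge e of a hole C is a vertex outside C whose neighbours on C are exactly the ends of e.

In a claw-free graph, the neighbours on C of an outside vertex induce a subgraph with no isolated vertex. Hence, **in a clean claw-free graph, every vertex outside an odd hole that has a neighbour on it is a hat.**

## 3. Claw-free graphs

We show that the vertices on odd holes induce a line graph, and that all other vertices can be added to a colouring one at a time.

### 3.1 The vertices on odd holes

**Lemma 2.** *If G is clean, claw-free and C²₁₀-free, then G[Z] is the line graph of a simple graph.*

*Proof.* For an edge e of an odd hole, let K(e) consist of the ends of e and their common neighbours. Two non-adjacent hats on e would give a claw centred at an end of e. So K(e) is a clique, and it is the unique maximal clique containing e.

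Let z have neighbours a and b on an odd hole. Then

$$N[z]=K(za)\cup K(zb),\qquad K(za)\cap K(zb)=\{z\}.$$

Moreover, a has no neighbour in K(zb)−z, and b has none in K(za)−z. Thus the complement of G[N(z)] is connected and bipartite. It follows that these two cliques do not depend on the choice of the hole. Call them the *cliques at z*.

We claim that if K is a clique at z and x ∈ K∩Z, then K is a clique at x.

Write K = K(c₀c₁), where $C=c_0\dots c_{\ell-1}$ is an odd hole. We may assume that x is a hat on c₀c₁. Let D = …x₋₁x₀x₁… be an odd hole with x₀ = x. Both holes are indexed cyclically. If a clique at x contains both c₀ and c₁, it equals K, and we are done. Otherwise we can orient D so that the following holds for i = 0:

$$x_i\text{ is a hat of }C\text{ on }c_ic_{i+1},\qquad c_i\in K(x_{i-1}x_i),\qquad c_{i+1}\in K(x_ix_{i+1}).\tag{1}$$

Assume (1) for i. Then $x_{i+1}$ is distinct from and non-adjacent to $c_i$. So it is distinct from $c_{i+1}$, and hence adjacent to $c_{i+1}$. It is not on C, since the only neighbours of $x_i$ on C are $c_i$ and $c_{i+1}$. Thus $x_{i+1}$ is a hat on $c_{i+1}c_{i+2}$. As $c_{i+2}$ is not adjacent to $x_i$, it lies in $K(x_{i+1}x_{i+2})$. So (1) holds for all i ≥ 0.

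Consequently C and D are disjoint, and each $c_i$ is a hat of D on $x_{i-1}x_i$. The two holes therefore have the same length and together induce $C^2_{2\ell}$. By hypothesis ℓ ≥ 7. But then

$$c_0\,x_0\,x_1\,c_2\,c_3\,x_3\,x_4\,c_5\,c_6\dots c_{\ell-1}$$

is a hole of odd length ℓ+2 on which c₁ has four consecutive neighbours. This contradiction proves the claim.

Let R have as vertices the cliques at members of Z. For each z ∈ Z, join the two cliques at z by an edge. These two cliques meet only in z, so R is simple. By the claim, two vertices of Z are adjacent exactly when their edges in R share an end. ∎

### 3.2 Extending a colouring

Call a vertex *harmless* if it lies on no odd hole and is not adjacent to four consecutive vertices of an odd hole.

**Proposition 3.** *Let G be claw-free with no long odd antihole, and let v be harmless. Then χ(G) = max{χ(G−v), ω(G)}.*

The proof combines matchings with Kempe exchanges, in the spirit of Hsu's colouring algorithm for claw-free perfect graphs [17].

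Fix G and v as in the proposition, and let F be the complement of G[N(v)]. An induced odd cycle of F would give a claw, a 5-hole in N(v), or a long odd antihole. So F is bipartite. Unless stated otherwise, adjacency refers to G.

A *link* is an induced path whose ends are distinct non-adjacent vertices of N(v) and whose interior avoids N[v]. Since v lies on no odd hole, **every link has even length.**

**Lemma 4.** *There is no path $u_0u_1\dots u_{2k+1}$ in F, induced or not, with k ≥ 1 and the following properties.*

- *(a) $u_iu_j\in E(G)$ whenever i is even, j is odd and j ≥ i+3.*
- *(b) If k ≥ 2, then $u_1u_4$ and $u_{2k-3}u_{2k}$ are edges of G.*
- *(c) Some link P between u₁ and u₂ has no inner vertex adjacent to u₀. Some link P′ between $u_{2k}$ and $u_{2k-1}$ has no inner vertex adjacent to $u_{2k+1}$.*

*Proof.* Suppose such a path exists, with vertex set U. The hypotheses are invariant under reversing it. Vertices whose indices have the same parity are adjacent in G, because F is bipartite. In particular, by (a), u₀ is adjacent to every $u_j$ with j ≥ 2.

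Write $P=u_1p_1\dots p_ru_2$, where r is odd. Two observations hold for every choice of P as in (c).

- (i) If j ≥ 3 and $u_j$ is adjacent to u₁, then $u_j$ has no neighbour $p_i$ with i ≥ 2. Otherwise $(u_j;u_0,u_1,p_i)$ is a claw.
- (ii) u₃ is adjacent to p₁. Otherwise, by (i), $u_0u_3u_1p_1\dots p_ru_2$ is an odd hole with four consecutive neighbours of v.

*Step 1: r = 1.* Suppose r ≥ 3.

If k ≥ 2, both u₄ and u₅ are adjacent to u₁ and u₂. By (i), $(u_2;u_4,u_5,p_r)$ is a claw.

If k = 1, let q be the neighbour of u₁ on P′. It is adjacent to neither v nor u₃. By (ii) we have q ≠ p₁, so q is not on P. Excluding the claws

$$(u_1;v,p_1,q),\qquad (p_1;u_3,q,p_2),\qquad (q;u_0,u_1,p_2)$$

shows in turn that q is adjacent to p₁, is adjacent to p₂, and is not adjacent to u₀. Also, q has no neighbour w on P beyond p₃, since (q; u₁,p₂,w) would be a claw.

If q is adjacent to p₃, then $u_1qp_3\dots p_ru_2$ is an odd link. Otherwise $u_1qp_2\dots p_ru_2$ is a valid choice of P that violates (ii). Both are impossible, so r = 1.

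Put p = p₁. It is adjacent to u₁, u₂, u₃, and not to u₀ or v.

*Step 2: p is adjacent to every vertex of U with odd index.* Suppose not. Take a shortest path R in F[U] between a non-neighbour of p with even index and one with odd index. Then R has odd length, and its inner vertices are adjacent to p. So R and p induce an odd cycle in the complement of G.

If this cycle has length at least 7, we have a long odd antihole. If it has length 5, we have a 5-hole containing four neighbours of v. If it has length 3, then $R=u_iu_j$ with i ≠ 2 even and j ≥ 5 odd, and $(u_2;p,u_i,u_j)$ is a claw by (a). Each case is a contradiction.

*Step 3.* By symmetry, some p′ ∉ N[v] is adjacent to every vertex of U with even index, but not to $u_{2k+1}$. Thus p′ ≠ p. Since (u₂; v,p,p′) is not a claw, p and p′ are adjacent.

Take a shortest path R in F[U] from a non-neighbour of p to a non-neighbour of p′. It has odd length. Hence v, p, R, p′ form an induced odd cycle of length at least 5 in the complement of G. This gives a 5-hole through v or a long odd antihole, a contradiction. ∎

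*Proof of Proposition 3.* Let m = max{χ(G−v), ω(G)}, and suppose G is not m-colourable. Every m-colouring of G−v then uses each colour once or twice on N(v). The pairs of equal colour form a matching M of F of size |N(v)|−m.

Stable sets of F have size at most m−1. By König's theorem F has a matching larger than M, so there is an M-augmenting path $u_0\dots u_{2k+1}$. Choose the colouring and the path with k minimum. Then (a) holds, since otherwise the path has a shortcut.

Name the colours so that u₀ has colour 0, both $u_{2i-1}$ and $u_{2i}$ have colour i for 1 ≤ i ≤ k, and $u_{2k+1}$ has colour k+1. For 0 ≤ i ≤ k, let $G_i$ be the subgraph induced by colours i and i+1. It meets N(v) exactly in $u_{2i-1},u_{2i},u_{2i+1},u_{2i+2}$, where undefined terms are omitted.

We claim that $u_{2i}$ and $u_{2i+1}$ lie in the same component of $G_i$. Otherwise, exchange the two colours on the component of $u_{2i+1}$. This component contains $u_{2i-1}$ but not $u_{2i+2}$. Afterwards $u_{2i},u_{2i+1}$ have colour i, and $u_{2i-1},u_{2i+2}$ have colour i+1. If k = 0, a colour has disappeared from N(v). If k > 0, omitting $u_{2i},u_{2i+1}$ gives a shorter augmenting path for the new colouring. Both are impossible.

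Let $Q_i$ be a shortest path from $u_{2i}$ to $u_{2i+1}$ in $G_i$. It is induced and has odd length, so it is not a link. It therefore contains $u_{2i+2}$, necessarily as its second vertex, or $u_{2i-1}$, necessarily as its penultimate vertex. Classify i as follows.

- *Forward:* $Q_i$ contains only $u_{2i+2}$ of these two. Then $Q_i-u_{2i}$ is a link with no inner vertex adjacent to $u_{2i}$.
- *Backward:* $Q_i$ contains only $u_{2i-1}$. Then $Q_i-u_{2i+1}$ is a link with no inner vertex adjacent to $u_{2i+1}$.
- *Flat:* $Q_i$ contains both. The subpath between them has odd length and cannot be a link, so $u_{2i-1}u_{2i+2}\in E(G)$.

The index 0 must be forward and the index k must be backward. So there are i < j such that i is forward, j is backward, and all indices between them are flat. The path $u_{2i}\dots u_{2j+1}$ satisfies (a), (b) and (c), contradicting Lemma 4. ∎

### 3.3 Proofs of Theorem B and Corollary C

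**1 ⇒ 2.** This follows from Lemma 1 and (K4).

**2 ⇒ 3.** Suppose the neighbours of a vertex v on an odd hole C span at least two edges. They contain no stable triple and induce no isolated vertex. So they form an entire 5-hole, a path on three or four vertices, or two disjoint edges.

The first case gives W₅. In the other cases C+v is the line graph of an odd cycle of length at least 5 with a chord or a parallel edge added, which is a strict skewed theta. Hence G is clean. By Lemma 2, G[Z] is a line graph, and by (K4) it is h-perfect.

**3 ⇒ 1.** A claw, odd hole or long odd antihole of $G^w$ contains at most one copy of each vertex. So $G^w$ is claw-free and has no long odd antihole, and all copies of vertices outside Z are harmless. These properties pass to induced subgraphs. Adding those copies one at a time, Proposition 3 gives

$$\chi(G^w)=\max\{\chi(G[Z]^w),\ \omega(G^w)\}.\tag{2}$$

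Let ξ ∈ HSTAB(G) be rational. Its restriction to Z lies in STAB(G[Z]). Choose m so that w = mξ is integral and its restriction to Z is a sum of m incidence vectors of stable sets. Both terms on the right of (2) are then at most m. An m-colouring of $G^w$ writes ξ as an average of m incidence vectors of stable sets. Thus ξ ∈ STAB(G), which proves Theorem B.

By (K4), both terms on the right of (2) are at most $\lceil\chi_f(G^w)\rceil$, for every w. This proves Corollary C. ∎

### 3.4 The algorithm for claw-free graphs

We test condition 3 of Theorem B.

1. Reject if G has a long odd antihole, using (K2).
2. For each induced path abcd, decide whether it is a subpath of an odd hole. To do so, delete (N[b]∪N[c]) ∖ {a,d} and use (K3) to test for an even induced a–d path.
3. Reject if the four vertices of some such subpath have a common neighbour.
4. The vertices of these subpaths form Z. Accept if and only if G[Z] is an h-perfect line graph, using (K4).

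Each step takes polynomial time.

## 4. Fork-free graphs

The analysis around a 5-hole follows Cao and Wang [9], who obtained versions of Lemmas 5 and 6 and of several adjacency statements below for K₄-free graphs. We must allow cliques of any size, so we give full proofs.

In a fork-free graph:

(∗) A vertex outside a claw that is not adjacent to its centre cannot be adjacent to exactly one leaf.

Also, two hats x, x′ on the same edge c₀c₁ of an odd hole are adjacent, since otherwise (c₀; x,x′,c₋₁ | c₋₂) is a fork.

A *tripod* of a 5-hole c₀…c₄ is a vertex whose neighbours on the hole are exactly $c_i,c_{i+2},c_{i+3}$ for some i.

**Lemma 5.** *Let C be an odd hole in a fork-free graph. Suppose v ∉ C has a neighbour on C and C+v is h-perfect. Then v is a hat, or |C| = 5 and v is a tripod.*

*Proof.* By Lemma 1, the neighbours of v span at most one edge of C. If v is not a hat, we may therefore assume it is adjacent to c₀ but not to c₁ or c₋₁. By (∗) it is adjacent to c₂ and c₋₂. If |C| = 5, it is a tripod. If |C| ≥ 7, it misses one of c₃ and c₋₃, say c₃. Then (v; c₋₂,c₀,c₂ | c₃) is a fork. ∎

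**Lemma 6.** *Let G be connected and fork-free, with an odd hole C. If every vertex outside C with a neighbour on C is a hat, then G is claw-free.*

*Proof.* For each edge e of C, its ends and hats form a clique K(e). Hence no claw is centred on C. Suppose there is a claw with centre z ∉ C. Let W be the set of non-neighbours of z on C. It is connected and has at least three vertices.

To each leaf with a neighbour in W, assign an edge e of C. If the leaf is a hat, take its edge. If the leaf is on C, take the edge joining it to W. In both cases the leaf lies in K(e), and its neighbours in W are the ends of e in W. In particular, distinct leaves receive distinct edges.

By (∗), each vertex of W is incident with zero or two assigned edges. If any edge were assigned, all edges of C meeting W would be. There are at least four such edges and only three leaves. So there are no edges between W and the claw.

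Delete the claw and its neighbours, and let D be the component containing W. Since G is connected, some vertex y outside the claw has neighbours both in the claw and in D. It has at most two neighbours on C, so it has a non-neighbour in D. Hence there is an induced path yy′y″ with y′, y″ ∈ D.

If y is adjacent to two leaves a and b, then (y; a,b,y′ | y″) is a fork. Otherwise y misses two leaves a and b, and is adjacent to z by (∗). Then (z; a,b,y | y′) is a fork. ∎

We use a standard reformulation of membership in STAB. A vector ξ ≥ 0 lies in STAB(G) exactly when each vertex v can be given a finite union of intervals in [0,1), of measure at least ξ(v), with adjacent vertices receiving disjoint sets. Call this a *ξ-colouring*. By (K1), a perfect graph whose heaviest clique has ξ-weight γ can be ξ-coloured inside any such set of measure γ.

A graph is *minimally h-imperfect* if it is not h-perfect but all its proper induced subgraphs are. A *module* is a vertex set whose members have the same neighbours outside it.

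**Lemma 7.** *Let H be minimally h-imperfect.*

- *(a) Every module of H that induces a perfect graph has at most two vertices.*
- *(b) The incidence vectors of the maximal stable sets of H span $\mathbb R^{V(H)}$.*

*Proof.* Fix ξ ∈ HSTAB(H) ∖ STAB(H).

(a) Suppose M is such a module with |M| ≥ 3. Obtain H′ by deleting all of M except one vertex m. Obtain ξ′ from ξ by giving m the weight of a heaviest clique of H[M]. Then ξ′ satisfies the clique inequalities of H′.

It also satisfies the odd-hole inequalities. This is clear if M is stable. If M contains an edge, then m lies on no odd hole of H′: replacing m in such a hole by both ends of that edge would give a proper induced subgraph of H that is not clean.

So H′ has a ξ′-colouring. Colouring H[M] inside the set given to m yields a ξ-colouring of H, a contradiction.

(b) The vector ξ violates a facet inequality w·ξ ≤ 1 of STAB(H) with w ≥ 0. By minimality, every entry of w is positive. So the stable sets on this facet are maximal. They span the space because the facet's hyperplane avoids the origin. ∎

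**Proposition 8.** *Let G be connected and fork-free, and suppose it has a 5-hole with a tripod. Then G is h-perfect if and only if every neighbourhood induces a perfect graph and every induced subgraph on at most 40 vertices is h-perfect.*

*Proof.* Necessity follows from Lemma 1 and (K1). Assume the two conditions. Then Lemma 5 applies to every 5-hole of G.

Let C = c₀…c₄ have a tripod, with indices modulo 5. Let $X_i$ be the clique of hats on $c_{i+2}c_{i+3}$, and let $Y_i$ be the set of tripods adjacent to $c_i,c_{i+2},c_{i+3}$. Put $X=\bigcup X_i$ and $Y=\bigcup Y_i$. We may assume Y₀ ≠ ∅. Below, $x_i$ and $y_i$ denote vertices of $X_i$ and $Y_i$, and we use the symmetries of C.

**(F1)** *$Y_i$ has no edges to $X_i$. It is complete to $X_j$ for j ≠ i, and to $Y_{i\pm2}$.*

For i = 0, a failure gives, up to reflection, one of the forks (c₀; c₁,c₄,y₀ | x₀), (c₀; c₁,y₀,c₄ | x₁), or (c₀; c₁,w,y₀ | c₃) with w ∈ X₂∪Y₂.

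**(F2)** *V(G) = C∪X∪Y.*

Otherwise, by connectivity, some vertex t has no neighbour on C but has one in X∪Y. The fork (y₀; t,c₃,c₀ | c₁) and its rotations exclude a neighbour in Y. The fork (c₂; c₁,y₀,x₀ | t) excludes one in X₀. The fork (x; t,c₄,y₀ | c₂) excludes a neighbour x ∈ X₁∪X₂. Reflection handles X₃∪X₄.

**(F3)** *If $Y_k\ne\emptyset$, then distinct $X_i$ and $X_j$ are complete to each other unless {i,j} = {k−1,k+1}.*

Take k = 0 and x ∈ X₁∪X₂. Excluding the forks (c₂; c₁,x₀,y₀ | x) and (y₀; c₂,x₃,x | c₄) shows that x is adjacent to x₀ and x₃. Excluding (y₀; x₁,x₂,c₂ | c₁) shows that x₁ is adjacent to x₂. Reflection gives the other pairs.

Let Γ be the graph on Y whose edges are the non-adjacent pairs $y_iy_{i+1}$ of G.

**(F4)** *If $y_iy_j\in E(\Gamma)$, every other vertex of $Y_i$ is adjacent in G to $y_j$ and not to $y_i$.*

Take i = 0 and j = 1. Then y₀c₀c₁y₁c₃ is a 5-hole. Any other vertex of Y₀ is adjacent to c₀ and c₃ but not to c₁. By Lemma 5, its neighbours on this hole are exactly c₀, y₁, c₃.

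**(F5)** *Every component of Γ is a path on at most three vertices.*

By (F4), a vertex of $Y_i$ has at most one Γ-neighbour in each of $Y_{i-1}$ and $Y_{i+1}$. So it suffices to exclude a path y₀y₁y₂y₃ in Γ. By (F1), its vertices and c₄ would induce a 5-hole of G. The vertex c₀ has four neighbours on this hole, contrary to Lemma 5.

**Case 1: X is a clique.** Suppose G has a minimally h-imperfect induced subgraph H. Let Γ′ be the restriction of Γ to Y∩V(H).

Each set $X_i\cap V(H)$ is a module of H. By (F1) and (F4), so is the set of vertices of $Y_i\cap V(H)$ that are isolated in Γ′. These ten sets lie in neighbourhoods, so they induce perfect graphs. By Lemma 7(a), they contain at most 20 vertices in total.

Let $T_1,\dots,T_s$ be the components of Γ′ with at least one edge. Let $d_j\in\mathbb R^{V(H)}$ be alternately +1 and −1 along $T_j$, and zero elsewhere. For a maximal stable set S of H, consider the vector $(d_1(S),\dots,d_s(S))$.

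- If S∩Y is empty, this vector is zero.
- If S meets two different sets $Y_i$, then S∩Y is exactly an edge of Γ′, by (F1) and (F4). The vector is again zero.
- Suppose ∅ ≠ S∩Y ⊆ $Y_i$. The vertices of $Y_i$ have the same neighbours outside Y, and those in some $T_j$ are isolated in $G[Y_i]$. By maximality, S contains all of the latter. So the vector depends only on i.

The $d_j$ are linearly independent, so by Lemma 7(b) these vectors span $\mathbb R^s$. Thus s ≤ 5. By (F5), |V(H)| ≤ 5+20+15 = 40, a contradiction.

**Case 2: X is not a clique.** By (F3), Y = Y₀, and X₁ and X₄ are non-empty. Also X₃ = ∅, since otherwise y₀ has four neighbours on the 5-hole x₁x₃c₁c₂c₃. Symmetrically, X₂ = ∅.

Consider the cliques A = X₁∪{c₃} and B = X₄∪{c₂}. Each edge ab between them lies on the 5-hole abc₁c₀c₄. Applying Lemma 5 to these holes shows that the edges between A and B form a matching. The sets X₀ and Y₀ are complete to A∪B and have no edges between them. The remaining vertices satisfy

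$$N(c_4)=A\cup\{c_0\},\qquad N(c_1)=B\cup\{c_0\},\qquad N(c_0)=Y_0\cup\{c_1,c_4\}.$$

Given ξ ∈ HSTAB(G), we construct a ξ-colouring. The graphs G[A∪B] and G[Y₀] are perfect. Let γ and η be the weights of their heaviest cliques, and put

$$\mu=\max\{\eta,\xi(c_1),\xi(c_4)\},\qquad \varepsilon=\min\{\mu,1-\gamma\}.$$

Colour A∪B inside a set I of measure γ, giving each vertex exactly its weight. Choose J disjoint from I with measure ε. The clique inequalities allow us to colour X₀ outside I, and Y₀ inside J.

Give J to c₄. If ξ(c₄) > ε, then ε = 1−γ, and so ξ(c₄)−ε ≤ γ−ξ(A). We can therefore give c₄ the missing measure from the part of I not used by A. Treat c₁ in the same way, using B.

The neighbours of c₀ now occupy a set of measure at most

$$\max\{\mu,\ \xi(c_1)+\xi(c_4)+\gamma-1\}.$$

The clique inequalities give μ ≤ 1−ξ(c₀). So there is room for c₀ provided that

$$\xi(c_0)+\xi(c_1)+\xi(c_4)+\gamma\le2.$$

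If a heaviest clique of G[A∪B] lies in A, this follows from the inequalities for the cliques A∪{c₄} and {c₀,c₁}. The case of B is symmetric. Otherwise the clique is a matching edge ab, and this is the inequality of the hole abc₁c₀c₄. ∎

**Proof of Theorem A.** Treat each component G separately.

1. If G is claw-free, use Section 3.4.
2. Otherwise, if G has a 5-hole with a tripod, test the conditions of Proposition 8, using (K2) and exhaustive search.
3. Otherwise, accept if and only if G is perfect.

To justify step 3, note that perfect graphs are h-perfect. Conversely, suppose G is h-perfect but not perfect. By Lemma 1 and (K1), it has an odd hole. Since there is no tripod, Lemmas 5 and 6 show that G is claw-free, a contradiction. All steps take polynomial time. ∎

We have not tried to optimise the constant 40 or the running time.

## 5. Hardness

### 5.1 Gluing along an even pair

The exchange in the next proof is the classical even-pair argument; compare [13].

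**Lemma 9.** *Let G = G₁∪G₂, where G₁ and G₂ are t-perfect and share exactly two vertices u and v. If neither has an odd induced u–v path, then G is t-perfect.*

*Proof.* Let ξ satisfy 0 ≤ ξ ≤ 1 and the edge and odd-cycle inequalities of G. For each i, there is a probability distribution on the stable sets of $G_i$ with marginals ξ. Choose one that maximises the probability of containing both u and v.

Suppose its support contains sets S and S′ with S∩{u,v} = {u} and S′∩{u,v} = {v}. Let K be the component of u in the bipartite graph $G_i[S\triangle S']$. Then v ∉ K, since otherwise a shortest u–v path in K would be odd and induced. Move equal small amounts of probability from S and S′ to the stable sets S△K and S′△K. This preserves the marginals and increases the probability of containing both vertices, a contradiction.

So that probability is min{ξ(u), ξ(v)}, and the two distributions agree on {u,v}. Couple them so that the two stable sets always agree on {u,v}. Their union is a random stable set of G with marginals ξ. ∎

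### 5.2 Odd induced paths in almost bipartite graphs

The switch below is a bipartite variant of a gadget of Lévêque, Lin, Maffray and Trotignon [18], which builds on Bienstock's construction [3].

**Lemma 10.** *From a 3-CNF formula one can construct in polynomial time a graph B with vertices u, v, s such that:*

- *B has maximum degree 3 and girth at least 6;*
- *u and v have degree 1;*
- *B−s has a proper 2-colouring in which u and v have the same colour;*
- *B has an odd induced u–v path if and only if the formula is satisfiable.*

*Proof.* Let the formula have m clauses, each with three literal occurrences. A *conflict* is a pair of occurrences of complementary literals. We may assume there is at least one. The formula is satisfiable exactly when one occurrence can be selected from each clause so that no two selected occurrences conflict.

*Switches.* A *port* of a hexagon (a 6-cycle) is a pair of antipodal vertices. In a proper black and white colouring, each of the three ports has one vertex of each colour.

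For each conflict, take a left and a right hexagon. For each of its two occurrences, add a *track* from a port of the left hexagon to a port of the right hexagon, using different ports for the two tracks. A track consists of:

- a path a₀a₁a₂a₃a₄ between the black vertices of its ports;
- a path b₀b₁b₂b₃b₄ between the white vertices of its ports;
- two *gates*: z, adjacent to a₁ and b₂, and z′, adjacent to a₂ and b₃.

The colouring extends to the tracks. The resulting graph is a *switch*. Its unused left port is the *entry*, and its unused right port is the *exit*.

Arrange the switches in a row. Join each exit to the next entry by two disjoint edges that respect the colouring. Attach a new black vertex u to the first entry's white vertex by an edge. Attach a new black vertex v to the first entry's black vertex by a path of length two. Let {t,t′} be the last exit.

*Clauses.* A *wire* is a path of length 4 or 5 with new inner vertices. For each clause j, add black vertices $f_j,f'_j,g_j,g'_j$, a wire from $f_j$ to $f'_j$, and a wire from $g'_j$ to $g_j$.

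Each occurrence in clause j gets a *route*. The first runs from $f_j$ to $g_j$, and the other two from $f'_j$ to $g'_j$. Suppose the tracks of the occurrence have gates $z_1,z'_1,\dots,z_r,z'_r$. Its route has wires from its start to z₁, from $z'_i$ to $z_{i+1}$ for each i < r, and from $z'_r$ to its end. If r = 0, the route is a single wire.

Add wires from $g_j$ to $f_{j+1}$ for j < m, and from $g_m$ to t′. Choose the lengths of all these wires to respect the colouring. Finally, add a wire from t to f₁ of the opposite parity to that required by the colouring. Let s be an inner vertex of this wire whose two neighbours are also inner vertices.

This defines B. The degree and colouring conditions hold by construction. The row of switches is bipartite and has no 4-cycle. Wires have length at least 4 and join non-adjacent vertices. Hence the girth is at least 6. A u–v path is odd exactly when it contains s.

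*From a selection to a path.* Given a conflict-free selection, choose in each switch the track of an unselected occurrence. Run two disjoint paths from u and v to {t,t′} along the chosen tracks, avoiding their gates. In each hexagon, use the two opposite edges between the relevant ports.

Join t to t′ through s and the routes of the selected occurrences, crossing each of their tracks along z a₁ a₂ z′. None of these tracks was chosen, and their ports are not on the path. The result is an induced u–v path through s.

*From a path to a selection.* Let P be an induced u–v path through s. Call the two components of P−s *strands*, and follow them from u and from v. There is no edge between the strands, and neither ends in a switch. A vertex other than s with neighbours on both strands is not on P. Two rules follow.

**Hexagon rule.** Suppose the strands enter a hexagon h₀…h₅ at the port {h₀,h₃}. Their next vertices are non-adjacent, so up to reflection they are h₁ and h₄. Now h₂ and h₅ have neighbours on both strands. So the strands leave through the port {h₁,h₄}, and the third port is disjoint from P.

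**Track rule.** Suppose the strands enter a track from the left. Since b₁ has degree 2, they contain a₀a₁ and b₀b₁b₂. This excludes z, so they continue to a₂ and b₃. That excludes z′, so they continue to a₄ and b₄. If they enter from the right, they contain a₄a₃a₂ and b₄b₃. This excludes first z′ and then z, and they reach the left port.

Thus, from the entry of a switch, the strands traverse one track together and reach the right hexagon. They cannot return along the other track, because it leads to the excluded third port of the left hexagon. So they leave through the exit. By induction, they traverse one track in every switch and reach {t,t′}.

The interior of the subpath of P from t to t′ therefore avoids all hexagons and all traversed tracks, including their gates. Once these vertices are deleted, the remainder of each other track is attached only by the two wires of its route. So, for every clause, this subpath passes through the route of an occurrence none of whose tracks was traversed. Each conflict has a traversed track, so no two of these occurrences conflict. ∎

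### 5.3 Proof of Theorem D

Membership in coNP is known [15, Chapter 9]; see also [4]. For hardness, take B, u, v, s from Lemma 10.

Let Q consist of a new u–v path of length 10 with midpoint q, and a new vertex h adjacent to u, q and v. Put G = B∪Q. Then G has maximum degree 3 and girth at least 6, and G−{s,h} is bipartite.

Both B−s and Q−h are bipartite, so B and Q are t-perfect by (K5). The only induced u–v paths of Q have lengths 2 and 10.

If the formula is unsatisfiable, B has no odd induced u–v path. By Lemma 9, G is t-perfect.

If the formula is satisfiable, B has an odd induced u–v path P. Then P∪Q is an induced subgraph of G. It arises from the K₄ on {h,u,q,v} by replacing the three edges that avoid h with odd paths. Repeated t-contractions at inner vertices of these paths yield K₄. By (K5), G is not t-perfect.

So G is t-perfect if and only if the formula is unsatisfiable. Since G is K₄-free, the same holds for h-perfection. ∎

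By (K5), "two vertices" in Theorem D cannot be reduced to one.
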